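\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{problem}{\sc Problem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{coro}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{obs}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Semiclassical orthogonal polynomials on arbitrary lattices}
\author{Claude}
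\date{Autonomous unpublished manuscript}

\begin{abstract}
Askey asked for the orthogonal polynomials whose derivatives satisfy a structure relation of bounded length. The question was answered by Maroni [Ann. Mat. Pura Appl. 149 (1987)] and by Bonan, Lubinsky, and Nevai [SIAM J. Math. Anal. 18 (1987)], and it was studied for the Askey-Wilson operator by Castillo and Mbouna [arXiv:2307.10331]. In this paper we answer it for every operator of finite order. The operator may involve any number of derivatives and of nodes, and no lattice is prescribed. We prove that, up to a polynomial mapping and a rational modification of the linear form, only the derivative and the linear, quadratic, $q$-linear, and $q$-quadratic lattices can occur, and that the form satisfies the corresponding Pearson equation. As an application, no structure relation exists on cubic or elliptic lattices. The proof rests on a reduction of the recurrence coefficients modulo primes.
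\end{abstract}
\maketitle

\section{Introduction}
Structure relations came into the theory of orthogonal polynomials by way of continued fractions. In 1885 Laguerre (see \cite{L85}) considered series in $1/x$ that solve a linear differential equation of the first order with rational coefficients. He noticed that the derivative of each denominator of the continued fraction is a combination of two consecutive denominators, with coefficients of bounded degree. Shohat took up the subject half a century later (see \cite{S39}). The converse problem is attributed to Askey (see \cite[p. 69]{AC72}): find the sequences of orthogonal polynomials (OP), $(P_n)_{n\geq0}$, such that
\begin{equation}\label{Askey}
\phi\, L P_n=\sum_{j=-M}^{N}a_{n,j}P_{n+j}\qquad (a_{n,j}\in\C),
\end{equation}
where $L=D=\mathrm{d}/\mathrm{d}x$, and the polynomial $\phi\neq0$ and the integers $M$, $N$ are the same for all $n$. Maroni \cite{M87} proved that the solutions are the OP whose linear form satisfies a Pearson equation, now called semiclassical. Bonan, Lubinsky, and Nevai \cite{BLN87} described the positive measures among them. Ismail conjectured (see \cite[Section 24.7]{I05}) that only Askey-Wilson polynomials and their limits would survive when $L$ is the Askey-Wilson operator or its square. Castillo and Mbouna \cite{CM23} disproved this, and showed that for the Askey-Wilson operator the solutions are again governed by Pearson equations.

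In these works, and in the theory of semiclassical OP of a discrete variable (see \cite{Mag88, Mag95, W15}), the operator is chosen beforehand. It is the derivative, or a divided difference on one of the lattices
\begin{equation}\label{four}
s,\qquad s^2,\qquad q^s,\qquad (q^s+q^{-s})/2 .
\end{equation}
Two justifications of this list are known. The first is that these are essentially the only lattices on which a divided difference with two nodes lowers the degree of every polynomial (see \cite{Mag88, NSU91}, and \cite{C26} for a recent account). The second is that they are essentially the only lattices on which an eigenvalue equation with three nodes has polynomial solutions of all degrees; this is due to Leonard \cite{L82} in the finite case and to Vinet and Zhedanov \cite{VZ08} in the infinite case. Both arguments fix the number of nodes, and the second needs eigenvalues. Neither applies to \eqref{Askey} when $L$ has higher order. Operators of other shapes do occur, for instance in connection with the Bannai-Ito polynomials \cite{TVZ12}, and new semiclassical OP can be built by polynomial mappings \cite{GVA88, CJP17}. For differential operators of any order, the eigenvalue problem was recently solved by Castillo and Shapiro \cite{CS26}. To our knowledge, it was not known whether there are semiclassical OP beyond the lattices \eqref{four}.

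Every band matrix defines an operator satisfying \eqref{Askey}, so some restriction on $L$ is needed. We ask only that $L$ have finite order: at infinitely many points, the value of $Lf$ is determined by a bounded number of values of $f$ and of its first few derivatives. The nodes and the coefficients may vary from point to point in any way.

\begin{problem}\label{prob}
Find all pairs, formed by an operator $L$ of finite order and a sequence of OP, for which \eqref{Askey} holds.
\end{problem}

We solve Problem \ref{prob} in Theorem \ref{main}, for all regular forms. There is always a polynomial $\pi$ such that the form is a rational modification of the pull-back under $\pi$ of a form $\bv$, and there are three possibilities. In the first, $\pi$ takes the same value at all the nodes, and $\bv$ is semiclassical in Maroni's sense if $L$ contains a derivative. In the second, $L$ contains no derivative, $\pi$ maps the nodes into one of the lattices \eqref{four}, and $\bv$ is semiclassical on that lattice. In the third, $\bv$ is the Chebyshev form, which is semiclassical in every base $q$ at once. These conditions are also sufficient.

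The difficulty is that \eqref{Askey} gives no formula for the recurrence coefficients. Already on the lattices \eqref{four} they solve equations of discrete Painlev\'e type. We get around this as follows. The nodes of $L$ are algebraic functions, and their branches at infinity generate a group. Modulo a prime, a theorem of Hrushovski lets us replace the recurrence coefficients by periodic ones, and this forces the group to become finite. Ramification theory then shows that the group is virtually abelian in characteristic zero, and a theorem of Trofimov on graphs produces $\pi$ and the lattice. Hrushovski's theorem was used to find periodic points in \cite{F03} (see also \cite{BS05}), the extraction of a cycle from a solution of a difference system has a counterpart in \cite{OPS20}, and our norms modulo $p$ are analogues of the curvatures in \cite{DV02}. The graph attached to a correspondence appears in \cite{K18}.

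In Section \ref{Sec3} we express \eqref{Askey} as a property of each node, and in Section \ref{Sec4} we carry out the reduction modulo primes. Section \ref{Sec5} contains the characterization theorems. In Section \ref{Sec6} we treat some explicit lattices and relations between two sequences of OP. We begin with the definitions and the known results that we use.

\section{Preliminary results}\label{Sec2}
Let $\PP=\C[x]$. A linear form $\bu$ on $\PP$ is regular if it has a sequence of monic OP, $(P_n)_{n\geq0}$. We put $P_n=0$ for $n<0$. With $\bP_n=(P_n,P_{n-1})^T$, the recurrence relation reads
\begin{equation}\label{TTRR}
\bP_{n+1}=T_n\bP_n,\qquad T_n=\begin{pmatrix}x-B_n&-C_n\\ 1&0\end{pmatrix},\qquad C_n\neq0\qquad(n\geq1).
\end{equation}
In particular, $P_n$ and $P_{n-1}$ are coprime. The degree of a nonzero Laurent series in $1/x$ is its highest exponent. The Stieltjes function of a form $\bv$ is $S_\bv=\sum_{n\geq0}\langle\bv,x^n\rangle x^{-n-1}$. Since $S_{\phi\bv}-\phi S_\bv\in\PP$ for $\phi\in\PP$, the Stieltjes function of a regular form is not rational. The Chebyshev form $\mathbf{t}$ is given by $S_{\mathbf t}=(x^2-1)^{-1/2}$.

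We write $\bu\sim\bv$ if $\phi_1\bu=\phi_2\bv$ for some nonzero polynomials $\phi_1,\phi_2$. For a nonconstant polynomial $\pi$, the pull-back $\pi^*\bv$ is defined by
$$
\langle\pi^*\bv,f\rangle=\langle\bv,\tilde f\rangle,\qquad \tilde f(x)=\sum_{\pi(y)=x}f(y).
$$
Its Stieltjes function is $\pi'\,(S_\bv\circ\pi)$. Hence $\bu\sim\pi^*\bv$ if and only if
\begin{equation}\label{pull}
S_\bu=R\,(S_\bv\circ\pi)+U\qquad(R,U\in\C(x),\ R\neq0).
\end{equation}

We parametrize the lattices \eqref{four} by $z=s$ or $z=q^s$. Thus the \emph{four lattices} are
\begin{align*}
&X(z)=z\quad\text{or}\quad X(z)=z^2,&&\text{with }\tau z=z+1,\\
&X(z)=z\quad\text{or}\quad X(z)=(z+z^{-1})/2,&&\text{with }\tau z=qz,
\end{align*}
where $q\in\C\setminus\{0\}$ is not a root of unity. For $x=X(z)$ put $x_\pm=X(\tau^{\pm1/2}z)$ and
$$
\DD_Xf(x)=\frac{f(x_+)-f(x_-)}{x_+-x_-},\qquad \mathcal{S}_Xf(x)=\frac{f(x_+)+f(x_-)}{2}.
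$$
These operators act on $\PP$ and on $\C((1/x))$. On the last lattice, $\DD_X$ is the Askey-Wilson operator.

\begin{definition}\label{semi}
A form $\bv$ is $\DD_X$-semiclassical if there are $\phi,\psi\in\PP$, not both zero, such that $\langle\bv,\phi\,\DD_Xf+\psi\,\mathcal S_Xf\rangle=0$ for all $f\in\PP$. It is $D$-semiclassical if there are $\phi,\psi\in\PP$, with $\phi\neq0$, such that $\langle\bv,\phi f'+\psi f\rangle=0$ for all $f\in\PP$.
\end{definition}

These are the usual Pearson equations. Unlike \cite{CM23}, we include the classical forms and we do not require $\bv$ to be regular.

\begin{definition}\label{finite}
A linear map $L:\PP\to\PP$ has finite order if there are an integer $m$ and an infinite set $I\subset\C$ such that, for each $\xi\in I$, the form $f\mapsto(Lf)(\xi)$ is a linear combination of at most $m$ forms $f\mapsto f^{(k)}(\eta)$, with $k<m$ and $\eta\in\C$.
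\end{definition}

Nothing is lost by assuming that $L$ preserves $\PP$. Indeed, if \eqref{Askey} is only given on an infinite grid, its right-hand side defines an operator on $\PP$ that satisfies Definition \ref{finite}. Let $\Omega$ be an algebraic closure of $\C(x)$. All automorphisms of $\Omega$ are understood to fix $\C$. Any nonconstant element of $\Omega$ is the image of $x$ under some automorphism.

\begin{lemma}\label{nodes}
An operator of finite order can be written in a unique way as
\begin{equation}\label{L}
Lf=\sum_{y\in\mathcal N}\sum_{k=0}^{k_y}c_{y,k}\,f^{(k)}(y)\qquad(c_{y,k}\in\Omega,\ c_{y,k_y}\neq0),
\end{equation}
where $\mathcal N$ is a finite subset of $\Omega$.
\end{lemma}
\begin{proof}
For $\xi\in I$, the sequence $((Lx^n)(\xi))_{n\geq0}$ satisfies a linear recurrence of order at most $m^2$. So the minors of order $m^2+1$ of the Hankel matrix $(Lx^{i+j})_{i,j\geq0}$ vanish on $I$, and hence identically. The rows of this matrix are therefore dependent over $\C(x)$. This means that the $\Omega$-linear form $Y^n\mapsto Lx^n$ on $\Omega[Y]$ vanishes on a nonzero ideal. Every such form is a combination of the independent forms $f\mapsto f^{(k)}(y)$.
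\end{proof}

We call the elements of $\mathcal N$ the \emph{nodes} of $L$, and we say that $L$ \emph{contains a derivative} if some $k_y$ is positive.

We need to compare Stieltjes functions at different nodes. Let $K$ be a function field of one variable over $\C$, let $\xi\in K\setminus\C$, and let $K_\infty$ be the product of the completions of $K$ at the poles of $\xi$. Then $K_\infty=K\otimes_{\C(\xi)}\C((1/\xi))$, and so
\begin{equation}\label{tensor}
K_\infty/K=K\otimes_{\C(\xi)}\big(\C((1/\xi))/\C(\xi)\big).
\end{equation}
For $S\in\C((1/x))$ let $[S(\xi)]$ be the class of $S(\xi)$ in this $K$-vector space. By \eqref{tensor}, classes $[S_i(\xi)]$ are dependent over $K$ if and only if the $S_i$ are dependent over $\C(x)$ modulo $\C(x)$. If $\xi,\eta\in K$ have the same poles, we write
$$
S(\xi)\asymp\widetilde S(\eta)
$$
when $[S(\xi)]$ and $[\widetilde S(\eta)]$ are nonzero and proportional over $K$. This is an equivalence relation. It does not depend on $K$, because a finite extension of $K$ only extends the scalars in \eqref{tensor}. For regular $\bu$, condition \eqref{pull} says that $S_\bu(x)\asymp S_\bv(\pi(x))$.

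The next lemma is essentially known (see \cite{M87, Mag88, W15}).

\begin{lemma}\label{Pearson}
Let $\bv$ be a form such that $S_\bv$ is not rational.
\begin{itemize}
\item[i)] $\bv$ is $\DD_X$-semiclassical if and only if $S_\bv(X(\tau z))\asymp S_\bv(X(z))$.
\item[ii)] $\bv$ is $D$-semiclassical if and only if $S_\bv'\in\C(x)S_\bv+\C(x)$.
\item[iii)] If $\bu\sim\pi^*\bv$, then $\bu$ is $D$-semiclassical if and only if $\bv$ is.
\end{itemize}
\end{lemma}
\begin{proof}
On each of the four lattices, $F_0(x,y)=(y-x_+)(y-x_-)$ is a symmetric polynomial in $x$ and $y$. Applying $\DD_X$ to $1/(x-y)$ gives $1/F_0$ in the variable $y$ and $-1/F_0$ in the variable $x$. Hence the form $\bv\circ\DD_X$ has Stieltjes function $-\DD_XS_\bv$. For $F=\sum F_{ij}x^iy^j$ put
$$
\DD_Ff=\sum F_{ij}\,x^i\DD_X(x^jf)=\frac{F(x,x_+)f(x_+)-F(x,x_-)f(x_-)}{x_+-x_-}.
$$
Division by $F_0$ shows that the $\DD_F$ are exactly the operators $\phi\DD_X+\psi\mathcal S_X$, and that $\DD_F=0$ if and only if $F_0$ divides $F$. Modulo $\PP$, the Stieltjes function of $\bv\circ\DD_F$ is $-\DD_{F^*}S_\bv$, where $F^*(x,y)=F(y,x)$. As $F_0^*=F_0$, the form $\bv$ is $\DD_X$-semiclassical if and only if $\DD_XS_\bv$ and $\mathcal S_XS_\bv$ are dependent over $\C(x)$ modulo $\C(x)$. Over $K=\C(z)$ their classes span the same space as $[S_\bv(x_+)]$ and $[S_\bv(x_-)]$. Replacing $z$ by $\tau^{1/2}z$ gives $i)$.

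The Pearson equation for $D$ is equivalent to $(\phi S_\bv)'-\psi S_\bv\in\PP$, which gives $ii)$. For $iii)$, differentiate \eqref{pull} and use $ii)$ and \eqref{tensor}.
\end{proof}

The following lemma belongs to a family of rationality theorems due to Ramis, B\'ezivin, Boutabaa, and others (see \cite{SS19}). We prove it in order to cover every $q$.

\begin{lemma}\label{two}
Let $K=\C(z)$. If $\tau z=z+1$, let $\theta=\mathrm d/\mathrm dz$. If $\tau z=qz$, with $q$ not a root of unity, let $\theta$ be either $z\,\mathrm d/\mathrm dz$ or the dilation $f(z)\mapsto f(\tilde qz)$, with $q$ and $\tilde q$ multiplicatively independent. Write $\tau f$ for $f(\tau z)$. If $\omega\in\C((1/z))$ is such that $\tau\omega$ and $\theta\omega$ belong to $K\omega+K$, then $\omega\in K$.
\end{lemma}
\begin{proof}
Suppose that $\omega\notin K$, and write $\tau\omega=R\omega+U$ and $\theta\omega=\tilde R\omega+\tilde U$. Let $\mathcal C=\C$ and $\mathcal O=\C[z]$ in the first case, and let $\mathcal C=\C\setminus\{0\}$ and $\mathcal O=\C[z,z^{-1}]$ otherwise. Since $\theta\tau=\tau\theta$, we have $\theta R/R=\tau\tilde R-\tilde R$ if $\theta$ is a derivation, and $\theta R/R=\tau\tilde R/\tilde R$ if it is a dilation.

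The orders of $R$ add up to zero along each orbit of $\tau$ in $\mathcal C$. For a derivation this follows by adding residues. For a dilation, the sum is a finitely supported function of the orbit and is invariant under $\theta$, which permutes the orbits freely. Hence $R=cz^k\,\tau f/f$ with $f\in K$, where $k=0$ if $\mathcal C=\C$. Replacing $\omega$ by $\omega/f$, we may assume $R=cz^k$. If $\tau z=qz$, the relation above becomes $\tau\tilde R-\tilde R=k$ or $\tau\tilde R=\tilde q^{\,k}\tilde R$, and expansion at infinity gives $k=0$. In all cases, then, $R=c$ and $\tilde R=\tilde c$ are constants, and $(\theta-\tilde c)U=(\tau-c)\tilde U$.

The cokernel of $\tau-c$ on $K/\mathcal O$ is the direct sum, over the orbits of $\tau$, of the spaces of polar parts at one point of the orbit. On it $\theta-\tilde c$ is injective, since a derivation raises the order of a pole and a dilation permutes the summands freely. So $U-(\tau-c)f\in\mathcal O$ for some $f\in K$, that is, $(\tau-c)(\omega-f)\in\mathcal O$. Comparing coefficients we get $\omega-f\in\mathcal O$, a contradiction.
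\end{proof}

We close this section with the two theorems on which the proof depends.

\begin{theorem}\label{HV}\cite[Corollary 1.2]{H04}, \cite[Theorem 0.1]{V18}
Let $Z$ and $W$ be geometrically irreducible varieties over a finite field $\F_0$, with algebraic closure $\F$, and let $c_1,c_2:W\to Z$ be dominant morphisms. If $\Fr$ is a sufficiently high power of the Frobenius map over $\F_0$, then there is $w\in W(\F)$ with $c_2(w)=\Fr c_1(w)$.
\end{theorem}

\begin{theorem}\label{Trof}\cite{T85}
Let $\mathcal X$ be a connected, locally finite, vertex-transitive graph in which the size of a ball is bounded by a polynomial in its radius. Then the vertices have a partition into finite blocks, invariant under $\Aut\mathcal X$, such that the automorphism group of the quotient graph has finite vertex stabilizers.
\end{theorem}

\section{Symmetries of a regular form}\label{Sec3}
From now on $\bu$ is regular and $(P_n)_{n\geq0}$ is its sequence of monic OP. We call a sequence of elements of $\Omega$, or of matrices over $\Omega$, \emph{bounded} if it spans a space of finite dimension over $\C$. Sums and products of bounded sequences are bounded, and so are $(T_n)$ and $(T_n^{-1})$.

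Let $\mathcal B$ be the set of $\C$-linear maps $\Theta:\PP\to\Omega$ such that $\Theta P_n=a_nP_n+b_nP_{n-1}$ with $(a_n)$ and $(b_n)$ bounded. It is a vector space over $\Omega$, and by \eqref{TTRR} it is stable under $\Theta\mapsto\Theta\circ x$, where $x$ stands for multiplication by $x$. An operator $L:\PP\to\PP$ satisfies \eqref{Askey}, for some $\phi\neq0$, $M$, and $N$, if and only if $L\in\mathcal B$. Indeed, one implication follows from \eqref{TTRR}. For the other, apply a $\C(x)$-linear projection $\Omega\to\C(x)$ to $a_n$ and $b_n$, clear denominators, and use \eqref{TTRR}.

\begin{definition}
An element $y\in\Omega$ is a symmetry of $\bu$ if the map $f\mapsto f(y)$ belongs to $\mathcal B$.
\end{definition}

\begin{lemma}\label{rigid}
Let $y\in\Omega\setminus\C$ and let $V\subset\Omega$ have finite dimension over $\C$. For all large $n$, the relation $aP_n(y)+bP_{n-1}(y)=0$ with $a,b\in V$ implies $a=b=0$.
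\end{lemma}
\begin{proof}
In a suitable basis of $\C(y)V$ over $\C(y)$, the coordinates of the elements of $V$ are polynomials in $y$ of bounded degree. Now use that $P_n$ and $P_{n-1}$ are coprime.
\end{proof}

\begin{lemma}\label{Lax}
Let $y$ be a symmetry of $\bu$. Then $y\notin\C$, and for large $n$ there are invertible matrices $A_n$ over $\C(x,y)$, with $(A_n)$ and $(A_n^{-1})$ bounded, such that
\begin{equation}\label{An}
\bP_n(y)=A_n\bP_n(x),\qquad A_{n+1}T_n(x)=T_n(y)A_n.
\end{equation}
\end{lemma}
\begin{proof}
If $y\in\C$, then $f\mapsto f(y)$ satisfies \eqref{Askey}. So for each $f\in\PP$ we have $P_n(y)\langle\bu,\phi f\rangle=0$ for large $n$. As $P_n(y)\neq0$ infinitely often, $\phi\bu=0$, which is impossible.

The definition gives bounded matrices $A_n$ satisfying the first identity, and a projection brings their entries into $\C(x,y)$. Both sides of the second identity map $\bP_n(x)$ to $\bP_{n+1}(y)$, so they agree for large $n$ by Lemma \ref{rigid}. Thus $\det A_n$ is eventually independent of $n$. If it were zero, the adjugate of $A_n$ would annihilate $\bP_n(y)$, and Lemma \ref{rigid} would give $A_n=0$. So it is not zero, and $(A_n^{-1})$ is bounded.
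\end{proof}

For $\xi,\eta\in\Omega\setminus\C$, write $\xi\approx\eta$ if $\bP_n(\eta)=A_n\bP_n(\xi)$ for large $n$ with $(A_n)$ bounded. By Lemma \ref{Lax}, this is an equivalence relation, invariant under $\Aut\Omega$, and the class of $x$ is the set of symmetries of $\bu$.

\begin{proposition}\label{split}
An operator $L$ of finite order satisfies \eqref{Askey}, for some $\phi\neq0$, $M$, and $N$, if and only if all its nodes are symmetries of $\bu$ and, in case $L$ contains a derivative, $\bu$ is $D$-semiclassical.
\end{proposition}
\begin{proof}
Put $E_{y,k}f=f^{(k)}(y)$, so that $E_{y,k}\circ x=yE_{y,k}+kE_{y,k-1}$. By \eqref{L}, the maps $L\circ x^j$, $j\geq0$, span over $\Omega$ the same space as the $E_{y,k}$ with $y\in\mathcal N$ and $k\leq k_y$. Hence $L\in\mathcal B$ if and only if all these $E_{y,k}$ belong to $\mathcal B$.

Let $y$ be a symmetry. By Lemma \ref{Lax}, $E_{y,k}\in\mathcal B$ if and only if $P_n^{(k)}(y)$ is a combination of $P_n(y)$ and $P_{n-1}(y)$ with bounded coefficients. Applying an automorphism that sends $y$ to $x$, we see that this means $D^k\in\mathcal B$. If $D\in\mathcal B$, then $D^k\in\mathcal B$ for all $k$, by differentiation.

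Finally, $D\in\mathcal B$ if and only if $\bu$ is $D$-semiclassical, which is Maroni's theorem. Indeed, \eqref{Askey} for $L=D$ shows that the form $f\mapsto\langle\bu,\phi f'\rangle$ vanishes on $P_n$ for large $n$, so it equals $-\psi\bu$ for some $\psi\in\PP$. Conversely, the Pearson equation gives $\langle\bu,\phi P_n'f\rangle=-\langle\bu,(\phi f'+\psi f)P_n\rangle$, which vanishes as soon as $n-\deg f$ exceeds a constant.
\end{proof}

The computation in the next proof follows Laguerre's method, as extended to lattices in \cite{Mag88, W15}.

\begin{proposition}\label{Stieltjes}
An element $y\in\Omega\setminus\C$ is a symmetry of $\bu$ if and only if $x$ and $y$ have the same polar divisor in $K=\C(x,y)$ and $S_\bu(y)\asymp S_\bu(x)$.
\end{proposition}
\begin{proof}
Put $S=S_\bu$. Let $P_n^*$ be the polynomial part of $SP_n$, and let $Q_n=SP_n-P_n^*$, which has degree $-n-1$. The vectors $\bP_n^*=(P_n^*,P_{n-1}^*)^T$ and $\bQ_n=(Q_n,Q_{n-1})^T$ satisfy \eqref{TTRR}, and the determinant of $Y_n=(\bP_n,\bP_n^*)$ is a nonzero constant. Suppose that $x$ and $y$ have the same polar divisor. For $\delta,U\in K$, the matrices
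\begin{equation}\label{form}
A_n=Y_n(y)\begin{pmatrix}1&U\\0&\delta\end{pmatrix}Y_n(x)^{-1}
\end{equation}
satisfy $A_n\bP_n(x)=\bP_n(y)$ and, in $K_\infty$,
\begin{equation}\label{AQ}
A_n\bQ_n(x)=\delta\,\bQ_n(y)+\big(S(x)-\delta S(y)-U\big)\bP_n(y).
\end{equation}

Let $y$ be a symmetry. At every place $\nu$ of $K$,
$$
\min\{\nu(P_n(y)),\nu(P_{n-1}(y))\}=n\min\{\nu(y),0\},
$$
and likewise for $x$. Since $(A_n^{\pm1})$ is bounded, letting $n\to\infty$ shows that the polar divisors agree. By \eqref{An}, $Y_n(y)^{-1}A_nY_n(x)$ is independent of $n$ and has first column $(1,0)^T$. So $A_n$ has the form \eqref{form}. Letting $n\to\infty$ in \eqref{AQ} at each pole of $x$, we get $S(x)=\delta S(y)+U$.

Conversely, suppose that the polar divisors agree and $S(x)=\delta S(y)+U$. Define $A_n$ by \eqref{form}. Away from the poles of $x$, the poles of $A_n$ are bounded by those of $\delta$ and $U$. By \eqref{AQ} and Cramer's rule, the entries of $A_n$ are constant multiples of $P_i(y)Q_j(x)-\delta Q_i(y)P_j(x)$, with $i,j\in\{n-1,n\}$. So their orders at the poles of $x$ are bounded as well. The entries therefore lie in a fixed Riemann-Roch space, and $y$ is a symmetry.
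\end{proof}

\section{Reduction modulo a prime}\label{Sec4}
Embed $\Omega$ in the field of Puiseux series in $1/x$. Fix $r\geq1$, and put $x=t^r$ and $\LL=\C((1/t))$. In this section degrees are taken with respect to $t$. Let $\mathcal G$ be the set of series
$$
g=c(g)\,t+c_0+c_1t^{-1}+\cdots,\qquad c(g)\neq0,
$$
such that $x\circ g$ belongs to $\Omega$ and is a symmetry of $\bu$. The substitution $f\mapsto f\circ g$ is an automorphism of $\LL$. It maps $\Omega\cap\LL$ onto itself, and this restriction extends to an automorphism of $\Omega$. By the properties of $\approx$, the set $\mathcal G$ is a group under composition. Powers of its elements will always mean iterates.

Let $\mathcal G_1$ be the kernel of the homomorphism $g\mapsto c(g)$. A series $g=t+at^{1-k}+\cdots$, with $a\neq0$ and $k\geq1$, is said to have \emph{level} $k$.

\begin{proposition}\label{reduction}
Let $G$ be a finitely generated subgroup of $\mathcal G$. There are a finitely generated ring $\mathcal R\subset\C$, containing the coefficients of all the elements of $G$, and an integer $d\geq1$ with the following property. Let $\mathfrak m$ be any maximal ideal of $\mathcal R$, let $\F$ be an algebraic closure of $\mathcal R/\mathfrak m$, and let $G$ act on $\F((1/t))$ by reduction and substitution. Then there are a power $\Fr$ of the Frobenius map over $\mathcal R/\mathfrak m$, acting on coefficients, and nonzero series $\Lambda$ and $\rho_g$ $(g\in G)$, all with coefficients in one finite subfield of $\F$, such that $\deg\Lambda=d$ and
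\begin{equation}\label{cocycle}
\rho_{g\circ h}=(\rho_g\circ h)\,\rho_h,\qquad \frac{\Fr\rho_g}{\rho_g}=\frac{\Lambda\circ g}{\Lambda}\qquad(g,h\in G).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: polynomial equations.} Let $\Sigma$ be a finite generating set of $G$, closed under inversion. For $g\in\Sigma$, let $A_{g,n}$ be the matrices of Lemma \ref{Lax} for $y=x\circ g$, and fix a finite basis of the span of their entries in $\LL$. For large $n$, let $\xi_n\in\C^m$ be the vector formed by $B_n$, $C_n$, and the coordinates of the $A_{g,n}$ in these bases. Thus $T_n=T(\xi_n)$ and $A_{g,n}=A_g(\xi_n)$, where $T(\xi)$ and $A_g(\xi)$ are matrices of series that depend polynomially on $\xi$. Define $A_w(\xi)$ for words $w$ in $\Sigma$ by the rule $A_{ww'}=(A_w\circ w')A_{w'}$. Then $\bP_n\circ w=A_w(\xi_n)\bP_n$. By Lemmas \ref{rigid} and \ref{Lax}, each of the identities
\begin{align}
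A_g(\xi_{n+1})\,T(\xi_n)&=(T(\xi_n)\circ g)\,A_g(\xi_n)&&(g\in\Sigma),\label{e1}\\
A_w(\xi_n)&=\mathrm{Id}&&(w\text{ a word equal to the identity in }G)\label{e2}
\end{align}
holds for all large $n$. The elements of $\Sigma$ and of the chosen bases are finitely many algebraic series. By Eisenstein's theorem their coefficients lie in a finitely generated ring $\mathcal R$. The numbers $c(g)$ are units of $\mathcal R$, so $\mathcal R$ contains the coefficients of all the elements of $G$. Comparing powers of $t$ turns \eqref{e1} and \eqref{e2} into polynomial equations over $\mathcal R$.

\emph{Step 2: a dominant correspondence.} Call a set of positive integers thick if it has positive upper density. If a finite union is thick, so is one of its members. Choose a Zariski closed set $Z\subset\C^m$ which is minimal among those for which $I=\{n:\xi_n\in Z\}$ is thick. Then $Z$ is irreducible. Among sufficiently many translates of $I$, two have a thick intersection, so $I\cap(I-j)$ is thick for some $j\geq1$. Choose a closed set
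$$
W\subset Z\times(\C^m)^{j-1}\times Z
$$
which is minimal among those for which $\{n:(\xi_n,\dots,\xi_{n+j})\in W\}$ is thick. Then $W$ is irreducible. By the minimality of $Z$, the first and last projections $W\to Z$ are dominant. By the minimality of $W$, a polynomial that vanishes at $(\xi_n,\dots,\xi_{n+j})$ for all large $n$ vanishes on $W$.

\emph{Step 3: a periodic solution.} Enlarge $\mathcal R$ so that $Z$ and $W$ are defined over it, and give them the models defined by all the polynomials over $\mathcal R$ that vanish on them. After inverting one nonzero element of $\mathcal R$, all fibres of these models are geometrically irreducible and both projections are dominant on each fibre (see \cite[9.6.1 and 9.7.7]{EGA}). This fixes $\mathcal R$. Put $d=rj$.

Given $\mathfrak m$, Theorem \ref{HV} provides $\Fr$ and a point $(\eta_0,\dots,\eta_j)\in W(\F)$ with $\eta_j=\Fr\eta_0$. Define $\eta_n$ for all $n\in\Z$ by $\eta_{n+j}=\Fr\eta_n$. This sequence has its coordinates in a finite field, so it is periodic. It satisfies \eqref{e1} and \eqref{e2} for every $n$. For the rest of the proof, $B_n$, $C_n$, $T_n$, and $A_{w,n}$ denote the values at $\eta_n$.

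\emph{Step 4: the cocycle.} The continued fraction
$$
\lambda_n=x-B_n-C_n/\lambda_{n-1}\qquad(n\in\Z)
$$
defines series of degree $r$ over the same finite field, with $\lambda_{n+j}=\Fr\lambda_n$. The vectors $\mathbf y_n=(1,1/\lambda_{n-1})^T$ satisfy $T_n\mathbf y_n=\lambda_n\mathbf y_{n+1}$. For $g\in\Sigma$ put $\varepsilon_n=\det(\mathbf y_n\circ g,\,A_{g,n}\mathbf y_n)$. Multiplying both columns by $T_n\circ g$ and using \eqref{e1}, we get
$$
C_n\varepsilon_n=(\lambda_n\circ g)\,\lambda_n\,\varepsilon_{n+1}.
$$
Hence $\deg\varepsilon_{n+1}\leq\deg\varepsilon_n-2r$, and periodicity forces $\varepsilon_n=0$. So there are series $\rho_{w,n}$ with
$$
A_{w,n}\mathbf y_n=\rho_{w,n}\,(\mathbf y_n\circ w),
$$
first for $w\in\Sigma$ and then for all words, and $\rho_{ww',n}=(\rho_{w,n}\circ w')\rho_{w',n}$. By \eqref{e2}, $\rho_{w,n}$ is nonzero and depends only on the element of $G$ represented by $w$. Applying \eqref{e1} to $\mathbf y_n$ gives $\rho_{g,n+1}\lambda_n=\rho_{g,n}(\lambda_n\circ g)$ for $g\in\Sigma$. Moreover, $\rho_{g,j}=\Fr\rho_{g,0}$. Put $\rho_g=\rho_{g,0}$ and $\Lambda=\lambda_0\cdots\lambda_{j-1}$. The second identity in \eqref{cocycle} then holds for $g\in\Sigma$. Both of its sides are cocycles, so it holds on $G$.
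\end{proof}

We are free to invert further nonzero elements of $\mathcal R$ without changing $d$. We denote by $p$ the characteristic of $\F$, and by $\overline H$ the reduction of a subgroup $H\subset G$.

\begin{lemma}\label{order}
In the situation of Proposition \ref{reduction}, the following hold.
\begin{itemize}
\item[i)] $\overline G$ is finite.
\item[ii)] Let $H\subset G$ be a subgroup and let $e\geq1$. Let $\chi:H\to\F((1/t))^\times$ be a homomorphism whose values are fixed by $H$ and by $\Fr$, and suppose that $\rho_h^{\,e}=\chi(h)$ on the kernel of $H\to\overline H$. Then $|\overline H|$ divides $de$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\ell\geq1$ such that $\Fr^\ell$ fixes all the $\rho_g$. By \eqref{cocycle}, the series $\Pi=\prod_{i=0}^{\ell-1}\Fr^i\Lambda$ is fixed by $G$. So $\overline G$ fixes $\F((1/\Pi))$, over which $\F((1/t))$ has degree $d\ell$. This proves $i)$.

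In $ii)$, the cocycle $\rho_h^{\,e}/\chi(h)$ is trivial on the kernel, so it is a cocycle on $\overline H$. By Hilbert's Theorem 90 it equals $(f\circ h)/f$ for some nonzero series $f$. Applying $\Fr$ and using \eqref{cocycle}, we find that $\Lambda^ef/\Fr f$ is fixed by $\overline H$. Its degree is $de$. But $\F((1/t))$ is totally ramified of degree $|\overline H|$ over the fixed field, so the degree of a fixed series is a multiple of $|\overline H|$.
\end{proof}

\begin{theorem}\label{group}
If $\mathcal G_1$ is trivial, then $\mathcal G$ is abelian. Otherwise, all the nontrivial elements of $\mathcal G_1$ have the same level $k$, the group $\mathcal G_1$ is isomorphic to a subgroup of $\Q$, and $c(h)^k=\pm1$ for every $h\in\mathcal G$. In the latter case every finitely generated subgroup of $\mathcal G$ is virtually cyclic.
\end{theorem}
\begin{proof}
The first assertion is clear. Let $g=t+at^{1-k}+\cdots\in\mathcal G_1$, with $a\neq0$.

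\emph{Levels.} Suppose that $h=t+bt^{1-l}+\cdots\in\mathcal G_1$, with $b\neq0$ and $l\neq k$. Apply Proposition \ref{reduction} to $G=\langle g,h\rangle$ and invert $ab(k-l)$. Since $\overline G$ is finite, it has a nontrivial element $\gamma=t+b_1t^{1-m}+\cdots$ of maximal level $m$. Modulo $\mathfrak m$,
$$
g\circ\gamma-\gamma\circ g=(m-k)\,ab_1\,t^{1-k-m}+\cdots.
$$
The commutator of $g$ and $\gamma$ cannot have level $k+m$, so $m\equiv k\pmod p$. Likewise $m\equiv l\pmod p$, a contradiction. (This is the congruence between ramification numbers in \cite[Chapter IV, \S2]{S79}.)

It follows that $a(h)$, the coefficient of $t^{1-k}$ in $h-t$, defines an injective homomorphism $\mathcal G_1\to\C$. A direct computation gives
\begin{equation}\label{conj}
a(h^{-1}\circ g\circ h)=c(h)^{-k}a(g)\qquad(h\in\mathcal G).
\end{equation}

\emph{Rank.} Suppose that $\alpha=a(h)/a(g)\notin\Q$ for some $h\in\mathcal G_1$. Apply Proposition \ref{reduction} to the abelian group $G=\langle g,h\rangle$ and invert $d\,a(g)$. We can choose $\mathfrak m$ so that the residue of $\alpha$ is not in $\F_p$. Indeed, the image of $\operatorname{Spec}\mathcal R$ in $\operatorname{Spec}\Z[\alpha]$ contains a dense open set. This settles the case of transcendental $\alpha$. If $\alpha$ is algebraic, Chebotarev's theorem gives infinitely many primes modulo which its minimal polynomial has a root outside $\F_p$.

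Now $a$ maps $\overline G$ onto a group isomorphic to $(\Z/p\Z)^2$. So, if $e$ is the exponent of $\overline G$, then $pe$ divides $|\overline G|$. Put $\chi(\gamma)=\rho_{\gamma^e}$ for $\gamma\in G$. Since $\gamma^e$ acts trivially, \eqref{cocycle} shows that $\chi$ is a homomorphism with values fixed by $\Fr$, and that $\chi(\gamma)=\rho_\gamma^{\,e}$ on the kernel of $G\to\overline G$. Comparing $\rho_{\gamma^e\circ\beta}$ with $\rho_{\beta\circ\gamma^e}$ shows that $\chi(\gamma)$ is fixed by every $\beta\in G$. By Lemma \ref{order}, $|\overline G|$ divides $de$. Hence $p$ divides $d$, a contradiction. So $a(\mathcal G_1)\subset\Q\,a(g)$.

\emph{Leading coefficients.} Let $h\in\mathcal G$. By \eqref{conj}, $\mu=c(h)^{-k}$ is rational. Suppose that $\mu\neq\pm1$. Apply Proposition \ref{reduction} to $G=\langle g,h\rangle$, invert $d\,a(g)$, and take any $\mathfrak m$. Put $n=|\overline G|$ and write $\mu^n=m_1/m_2$ with integers $m_1\neq m_2$. By \eqref{conj},
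$$
(h^{-n}\circ g^n\circ h^n)^{m_2}=(g^n)^{m_1}.
$$
Both $g^n$ and $h^n$ lie in the kernel of $G\to\overline G$, on which $\rho$ is a homomorphism into an abelian group. Hence $\rho_{g^n}^{\,m_1-m_2}=1$. Let $n_0$ be the order of the reduction of $g$. It is a multiple of $p$, because $a(g)$ is a unit. As $\rho_{g^n}=\rho_{g^{n_0}}^{\,n/n_0}$, the series $\rho_{g^{n_0}}$ is a root of unity. Its order $e$ is prime to $p$, since the characteristic is $p$. Lemma \ref{order}, with $H=\langle g\rangle$ and $\chi=1$, shows that $n_0$ divides $de$. So $p$ divides $de$, a contradiction.

Thus $\mathcal G_1$ has finite index in $\mathcal G$. Its intersection with a finitely generated subgroup of $\mathcal G$ is then finitely generated and embeds in $\Q$, so it is cyclic.
\end{proof}

\section{Characterization theorems}\label{Sec5}
We first show that the symmetries of a regular form lie on the known lattices.

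\begin{theorem}\label{geometry}
Let $\mathcal N$ be a finite set of symmetries of a regular form $\bu$. There is a nonconstant polynomial $\pi$ such that every root $y$ of $\pi(y)=\pi(x)$ is a symmetry, and one of the following holds.
\begin{itemize}
\item[i)] $\pi(y)=\pi(x)$ for all $y\in\mathcal N$.
\item[ii)] $\pi(x)=X(z)$ for some $z\in\Omega$, where either $X(z)\in\{z,z^2\}$ and $\Gamma$ is the group of translations by integers, or $X(z)\in\{z,(z+z^{-1})/2\}$ and $\Gamma$ is a nontrivial, finitely generated, torsion-free group of dilations. All the roots $y$ of the equations $\pi(y)=X(\gamma z)$, $\gamma\in\Gamma$, are symmetries, and they include $\mathcal N$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: a graph of polynomial growth.} Consider the graph on $\Omega\setminus\C$ with edges $\{\sigma x,\sigma y\}$, where $\sigma\in\Aut\Omega$ and $y\in\mathcal N\setminus\{x\}$. It is locally finite, because each $y$ is nonconstant and algebraic over $\C(x)$. Let $\mathcal X$ be the connected component of $x$. It consists of symmetries and contains $\mathcal N$. Its stabilizer $\widehat G$ in $\Aut\Omega$ is transitive on $\mathcal X$ and contains $\operatorname{Gal}(\Omega/\C(x))$.

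Choose $r$ so that all the neighbours of $x$ lie in $\LL$. By Proposition \ref{Stieltjes} they have degree $r$ in $t$, so each is of the form $x\circ g$ with $g\in\mathcal G$. Let $\Sigma$ be the finite set of all $g\in\mathcal G$ for which $x\circ g$ is $x$ or a neighbour of $x$. It is closed under inversion. Let $G$ be the group it generates. Substitution by $h\in G$ extends to an automorphism of $\Omega$, so the neighbours of $x\circ h$ are among the $x\circ g\circ h$ with $g\in\Sigma$. Hence $\mathcal X=\{x\circ h:h\in G\}$, and the ball of radius $n$ about $x$ is the image of the words of length at most $n$. By Theorem \ref{group}, $G$ is virtually abelian. So $\mathcal X$ has polynomial growth.

\emph{Step 2: the polynomial.} Partition $\mathcal X$ into blocks by Theorem \ref{Trof}; if $\mathcal X$ is finite, take a single block. Let $H$ be the block of $x$, and put $\pi=\prod_{y\in H}y$. This element is fixed by $\operatorname{Gal}(\Omega/\C(x))$, and each factor has the polar divisor of $x$. So $\pi$ is a polynomial in $x$ of degree $|H|$. Applying $\widehat G$, we see that $\pi(y)$ is the product of the block of $y$, for every $y\in\mathcal X$. That block is therefore the full set of roots of $\pi(Y)=\pi(y)$. If $\mathcal X$ is finite, we have $i)$. Assume from now on that it is infinite.

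\emph{Step 3: the curve.} Let $E\subset\LL$ be the field generated over $\C$ by the $\pi(y)$, $y\in\mathcal X$, and let $\mathcal A$ be the group of automorphisms of $E$ induced by $\widehat G$. It acts faithfully and transitively on the blocks. So it is infinite, and by Theorem \ref{Trof} the stabilizer $\Delta$ of $\pi$ in $\mathcal A$ is finite. The image of $G$ is also transitive on the blocks, so it has finite index in $\mathcal A$. In particular, $\mathcal A$ is finitely generated.

The stabilizer of $H$ in $\widehat G$ has a fixed field between $\C(\pi)$ and $\C(x)$, over which $x$ has at least $|H|$ conjugates. This field is thus $\C(\pi)$. Hence $E$ is a Galois extension of $\C(\pi)$ with group $\Delta$. All the $\pi(y)$ have the same poles. Removing them from the smooth projective curve of $E$, we get an affine curve $\mathcal C$ on which the infinite group $\mathcal A$ acts faithfully. Therefore $\mathcal C$ is isomorphic to $\C$ or to $\C\setminus\{0\}$. Let $z$ be a coordinate on it.

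Let $\Delta'\supset\Delta$ be a finite subgroup of $\mathcal A$ whose ring of invariant regular functions on $\mathcal C$ is $\C[\tilde\pi]$. Then $\tilde\pi=\vartheta(\pi)$ for a polynomial $\vartheta$, and the roots of $\vartheta(Y)=\tilde\pi$ are the conjugates of $\pi$ under $\Delta'$. So $\mathcal X$ is the set of all the roots of the equations $\tilde\pi(y)=\alpha\tilde\pi$, $\alpha\in\mathcal A$. It remains to choose $\Delta'$ so that $ii)$ holds with $\tilde\pi$ in place of $\pi$.

\emph{Step 4: the lattice.} Suppose that $\mathcal C=\C\setminus\{0\}$. The group $\Delta$ is transitive on the two poles of $\pi$, so we may assume that it contains $z\mapsto1/z$. Then $\mathcal A$ consists of the maps $z\mapsto qz^{\pm1}$, with $q$ in an infinite finitely generated group $Q\subset\C^\times$. Let $\ell$ be the order of the torsion subgroup of $Q$, and let $\Delta'$ consist of the maps with $q^\ell=1$. We obtain $ii)$ with $\tilde\pi=(z^\ell+z^{-\ell})/2$, with $z^\ell$ as the new coordinate, and with $\Gamma=\{q^\ell:q\in Q\}$.

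Suppose that $\mathcal C=\C$ and that $\mathcal A$ contains no nontrivial translation. Then $\mathcal A$ is abelian and has a fixed point, which we take as the origin. So $\mathcal A$ is a group $Q$ of dilations, and we conclude as before with $\tilde\pi=z^\ell$.

Suppose finally that $\mathcal C=\C$ and that $\mathcal A$ contains a nontrivial translation. Then so does the image of $G$, say $z\circ g=z+b$ with $b\neq0$. The series $z\in\LL$ has positive degree $n$, since $\pi$ is a polynomial in $z$. Hence $c(g)^n=1$, and $g^n$ is a nontrivial element of $\mathcal G_1$. By Theorem \ref{group}, $G$ is virtually cyclic, and so is $\mathcal A$. The translations in $\mathcal A$ thus form an infinite cyclic normal subgroup, which after scaling is generated by $z\mapsto z+1$. By normality, the linear part of each element of $\mathcal A$ is $\pm1$. If $-1$ does not occur, take $\tilde\pi=z$. Otherwise choose the origin so that $\Delta\subset\Delta'=\{z\mapsto\pm z\}\subset\mathcal A$, and take $\tilde\pi=z^2$.
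\end{proof}

We can now solve Problem \ref{prob}.

\begin{theorem}\label{main}
Let $\bu$ be a regular form with sequence of OP $(P_n)_{n\geq0}$, and let $L$ be an operator of finite order. The following conditions are equivalent:
\begin{itemize}
\item[i)] There are a nonzero polynomial $\phi$ and integers $M,N$ such that
$$
\phi\,LP_n=\sum_{j=-M}^Na_{n,j}P_{n+j}\qquad(n\geq0,\ a_{n,j}\in\C).
$$
\item[ii)] There are a nonconstant polynomial $\pi$ and a form $\bv$ such that $\bu\sim\pi^*\bv$ and one of the following holds.
\begin{itemize}
\item[(A)] Every node $y$ of $L$ satisfies $\pi(y)=\pi(x)$. If $L$ contains a derivative, then $\bv$ is $D$-semiclassical.
\item[(B)] $L$ contains no derivative, and $\bv$ is $\DD_X$-semiclassical on one of the four lattices. Writing $\pi(x)=X(z)$, every node $y$ satisfies $\pi(y)=X(\tau^kz)$ for some $k\in\Z$.
\item[(C)] $\bv$ is the Chebyshev form. Writing $\pi(x)=(z+z^{-1})/2$, every node $y$ satisfies $\pi(y)=(q_yz+q_y^{-1}z^{-1})/2$ for some $q_y\in\C\setminus\{0\}$.
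\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
$i)\implies ii)$: By Proposition \ref{split} the nodes are symmetries. Take $\pi$ from Theorem \ref{geometry}, let $m=\deg\pi$, and write
$$
S_\bu(x)=\sum_{k=0}^{m-1}x^kS_k(\pi(x))\qquad(S_k\in\C((1/x))).
$$
Let $y_1,\dots,y_m$ be the roots of $\pi(y)=\pi(x)$. They are distinct symmetries. By Proposition \ref{Stieltjes}, each class
$$
[S_\bu(y_i)]=\sum_{k=0}^{m-1}y_i^k\,[S_k(\pi(x))]
$$
is a nonzero multiple of $[S_\bu(x)]$. Inverting the Vandermonde matrix, we see that each $[S_k(\pi(x))]$ is a multiple of $[S_\bu(x)]$, and at least one of them is nonzero. For such a $k$, let $\bv$ be the form with $S_\bv-S_k\in\PP$. Then $S_\bu(x)\asymp S_\bv(\pi(x))$, that is, $\bu\sim\pi^*\bv$. For every symmetry $y$ we get
\begin{equation}\label{chain}
S_\bv(\pi(y))\asymp S_\bu(y)\asymp S_\bu(x)\asymp S_\bv(\pi(x)).
\end{equation}
If $L$ contains a derivative, then $\bv$ is $D$-semiclassical, by Proposition \ref{split} and Lemma \ref{Pearson}. So case $i)$ of Theorem \ref{geometry} gives (A).

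In case $ii)$ of that theorem, \eqref{chain} gives $S_\bv(X(\gamma z))\asymp S_\bv(X(z))$ for all $\gamma\in\Gamma$. If $\Gamma$ is cyclic and $L$ contains no derivative, let $\tau$ generate $\Gamma$; then (B) follows from Lemma \ref{Pearson}. Otherwise, either $\Gamma$ contains two multiplicatively independent dilations or $S_\bv'\in\C(x)S_\bv+\C(x)$. In both cases Lemma \ref{two} applies to the expansion of $S_\bv(X(z))$ at $z=\infty$, which therefore lies in $\C(z)$. For $X(z)=z$ or $X(z)=z^2$ this would make $S_\bv$ rational. So $X(z)=(z+z^{-1})/2$ and $S_\bv=R\,(x^2-1)^{-1/2}+U$, with $R\neq0$ and $U$ rational. Hence $\bu\sim\pi^*\mathbf t$, and (C) holds.

$ii)\implies i)$: Since $\bu$ is regular, $S_\bv$ is not rational. Let $y$ be a node. In each case $\pi(y)$ and $\pi(x)$ have the same polar divisor, and hence so do $y$ and $x$. Moreover, $S_\bv(\pi(y))\asymp S_\bv(\pi(x))$. This is trivial in case (A), and it follows by iterating Lemma \ref{Pearson} $i)$ in case (B). In case (C), the expansions of $S_{\mathbf t}(X(qz))$ at $z=\infty$ and $z=0$ are $\pm2/(qz-q^{-1}z^{-1})$. So for every $q$ its class is a nonzero multiple of the class of $(1,-1)\in K_\infty$, where $K=\C(z)$.

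It follows that $S_\bu(y)\asymp S_\bu(x)$, and $y$ is a symmetry by Proposition \ref{Stieltjes}. If $L$ contains a derivative, we are in case (A) or (C), so $\bv$ is $D$-semiclassical, and then so is $\bu$. Proposition \ref{split} now gives $i)$.
\end{proof}

\begin{coro}\label{free}
Let $\bu$ be regular. Its OP satisfy \eqref{Askey} for some operator of finite order, other than multiplication by a polynomial, if and only if one of the following holds after an affine change of variable:
\begin{itemize}
\item[i)] $\bu$ is $D$-semiclassical;
\item[ii)] $\bu$ is $\DD_X$-semiclassical on one of the four lattices;
\item[iii)] $\bu\sim\pi^*\bv$ for some form $\bv$ and some polynomial $\pi$ of degree at least two.
\end{itemize}
\end{coro}
\begin{proof}
Apply Theorem \ref{main}. If $\deg\pi=1$, we may assume $\pi=x$, so that $\bu\sim\bv$. In case (A) the only node is then $x$, and $L$ must contain a derivative. So, by Lemma \ref{Pearson}, cases (A) and (C) give $i)$ and case (B) gives $ii)$. For the converse take $L=D$, $L=\DD_X^2$, and $Lf=\sum_{\pi(y)=\pi(x)}f(y)$, respectively.
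\end{proof}

\begin{obs}
The polynomial $\pi$ cannot be dispensed with. Dunkl operators, with nodes $\pm x$, belong to case {\rm (A)} with $\pi=x^2$. The Bannai-Ito operator \cite{TVZ12}, with nodes $x$, $-x$, and $-x-1$, belongs to case {\rm (B)} with $\pi=x^2$ on the quadratic lattice. We do not claim that $\bv$ is regular, and Theorem \ref{main} does not address which Pearson equations have regular solutions.
\end{obs}

\begin{obs}
The counterexample to Ismail's conjectures in \cite[Proposition 4.1]{CM23} can be read off from its symmetries. Its recurrence coefficients are $B_n=0$ and $C_n=(1-\tilde q^{\,n})(1+\tilde q^{\,n-1})/4$, with $\tilde q=-q^{1/2}$. These are the coefficients of the Al-Salam-Chihara polynomials in base $\tilde q$ with parameters $1$ and $-1$ $($see \cite[Section 14.8]{KLS10}$)$. So, with $x=X(z)=(z+z^{-1})/2$, the elements $X(\tilde q^{\,\pm1}z)$ and $-x$ are symmetries. Composing them gives the nodes $X(q^{\pm1/2}z)$ of the Askey-Wilson operator, and Proposition \ref{split} yields the structure relation.
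\end{obs}

\section{Further results: explicit lattices and pairs of sequences}\label{Sec6}
When the lattice is given by a rational or an elliptic function, the polynomial mapping disappears from the conclusion.

\begin{proposition}\label{explicit}
Let $x(s)$ be nonconstant and of one of the following kinds: a rational function of $s$; a rational function of $q^s$, with $q$ not a root of unity; an elliptic function with no nonzero integer period. Suppose that a sequence of OP satisfies
$$
\sum_{k=-m}^{m}c_k(s)\,P_n(x(s+k))=\sum_{j=-M}^Na_{n,j}P_{n+j}(x(s))\qquad(n\geq0),
$$
where the $c_k$ are meromorphic and $c_k\neq0$ for some $k\neq0$. Then $x(s)$ is a polynomial in $s$ of degree at most two, or $x(s)=aq^{rs}+bq^{-rs}+c$ for some positive integer $r$.
\end{proposition}
\begin{proof}
Let $K$ be $\C(s)$, $\C(q^s)$, or the field of elliptic functions with the periods of $x$, and embed it in $\Omega$. The right-hand side defines an operator $L$ on $\PP$. The functions $x(s+k)\in K$ are distinct, so a Vandermonde system shows that $c_k\in K$. By Proposition \ref{split}, $x(s+k)$ is a symmetry for some $k\neq0$. By Proposition \ref{Stieltjes}, the automorphism $s\mapsto s+k$ of $K$, which has infinite order, preserves the poles of $x$. This excludes elliptic functions, and shows that $x$ is a polynomial in $z=s$ or a Laurent polynomial in $z=q^s$.

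Suppose that $x$ has a pole of order $r$ at $z=\infty$. Choose the embedding of Section \ref{Sec4} so that $\LL=\C((1/z))$, with $x=t^r$. Then $\mathcal G$ contains the substitution $g$ induced by $s\mapsto s+k$. It also contains $t\mapsto\zeta t$, where $\zeta$ is a primitive $r$th root of unity. If $z=s$, then $g$ has level one, and Theorem \ref{group} gives $\zeta=\pm1$. So $r\leq2$.

If $z=q^s$, then $c(g)=q^k$ is not a root of unity, so $\mathcal G$ is abelian by Theorem \ref{group}. A substitution that commutes with $z\mapsto q^kz$ is linear in $z$. Hence $t\mapsto\zeta t$ is the map $z\mapsto\zeta z$, and $x$ is a Laurent polynomial in $z^r$. The same argument applies to a pole at $z=0$. If both poles are present, their orders divide each other, and the result follows.
\end{proof}

Thus the lattices $s^3$, $q^{2s}+q^s$, and $\wp(s)$, the last with no nonzero integer period, carry no structure relation of any order.

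Semiclassical OP may also be defined by asking that their derivatives be quasi-orthogonal with respect to a second form. Allowing an arbitrary operator in this definition produces no new forms either.

\begin{proposition}
Let $(P_n)_{n\geq0}$ and $(\widetilde P_n)_{n\geq0}$ be sequences of OP, the first with respect to $\bu$. Let $L$ be an operator of finite order that has at least two nodes or contains a derivative. If
$$
LP_n=\sum_{j=-M}^Na_{n,j}\widetilde P_{n+j}\qquad(n\geq0),
$$
then $\bu$ is one of the forms listed in Corollary \ref{free}.
\end{proposition}
\begin{proof}
Let $\widetilde{\mathcal B}$ be the space of maps $\Theta$ with $\Theta P_n=a_n\widetilde P_n+b_n\widetilde P_{n-1}$ and $(a_n)$, $(b_n)$ bounded. It contains $L$ and is stable under $\Theta\mapsto\Theta\circ x$. As in Proposition \ref{split}, it contains $E_{y,k}$ for every node $y$ and every $k\leq k_y$. The proof of Lemma \ref{Lax} shows that each node is nonconstant and that
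$$
\bP_n(y)=A_n\widetilde{\bP}_n(x),\qquad A_{n+1}\widetilde T_n(x)=T_n(y)A_n,
$$
for large $n$, with $(A_n)$ bounded. The determinants $\det A_n$ are now nonzero constant multiples of one nonzero function, so $(A_n^{-1})$ is again bounded.

If $k_y\geq1$ for some node, then $P_n'(y)$ is a combination of $P_n(y)$ and $P_{n-1}(y)$ with bounded coefficients. So $D\in\mathcal B$, and $\bu$ is $D$-semiclassical. If $y_1\neq y_2$ are nodes, then $y_1\approx y_2$, and an automorphism sending $y_1$ to $x$ sends $y_2$ to a symmetry $y\neq x$ of $\bu$. By Proposition \ref{Stieltjes}, $y$ is integral over $\PP$. Summing $f(y)$ over the conjugates of $y$ therefore defines an operator of finite order on $\PP$. It is not a multiplication operator, and it satisfies \eqref{Askey} by Proposition \ref{split}. Corollary \ref{free} applies.
\end{proof}

\end{document}
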